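\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cS}{{\mathcal S}(U)}
\newcommand{\oU}{\overline U}
\newcommand{\Rh}[2]{{\widehat R}{}_{#1}^{#2}}
\DeclareMathOperator{\capa}{cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Reduction at the Martin boundary]{Reduction at the Martin boundary of a fine domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the points of a fine domain in $\RR^n$ at which reduction on subsets of the Riesz-Martin space is the same for the natural and the minimal-fine topology, without regularization. For $n=2$ the two reductions agree everywhere. For $n\ge3$ we construct a fine domain in which they can disagree on any prescribed polar set.
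\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

A fine domain is a subset $U$ of $\RR^n$, $n\ge2$, which is open and connected in Cartan's fine topology. Potential theory on such sets goes back to Fuglede \cite{F1}. It runs parallel to the classical theory in most respects, but it has no Harnack inequality. The invariant functions, which play the part of the positive harmonic functions, may take the value $+\infty$, and an infimum of such functions may differ from its lower semicontinuous regularization.

El Kadiri \cite{El} proved that the cone $\cS$ of positive finely superharmonic functions on $U$ has a compact base $B$ in the natural topology. From this El Kadiri and Fuglede \cite{EF1} obtained the Riesz-Martin space $\oU=U\cup\Delta(U)\subset B$, its kernel $K$, and the minimal boundary $\Delta_1(U)$. In \cite{EF2} they defined two reductions of a function $u\in\cS$ on a set $A\subset\oU$. The first, $R_u^A$, uses neighborhoods of $A\cap\Delta(U)$ in the natural topology. The second, ${}^1R_u^A$, uses the minimal-fine topology. Their main result \cite[Theorem 3.17]{EF2} is that the regularizations coincide:
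\begin{equation}\label{eq:EF}
{}^1\Rh uA=\Rh uA .
\end{equation}
Equivalently, the two reductions agree off a polar set which may depend on $u$ and $A$. The theory was applied to the Dirichlet problem in \cite{EF3}, and the Martin boundary was carried over to fine domains in Brelot spaces in \cite{AEE}.

In the present paper we decide when the regularization in \eqref{eq:EF} can be dropped. At points where $u$ is finite this follows easily from \eqref{eq:EF} and a convergence theorem of \cite{EF1}, so the problem concerns the infinities of $u$. We show that, for a given point $x\in U$, the identity
\begin{equation}\label{eq:main}
{}^1R_u^A(x)=R_u^A(x)
\end{equation}
holds for all $u$ and $A$ if and only if $K(x,.)$ is bounded near each point of $\Delta(U)$ (Theorem \ref{thm:main}). This condition is always fulfilled when $n=2$, so in the plane the two reductions are identical (Theorem \ref{thm:plane}). We also give, for each of the two reductions, a necessary and sufficient condition for it to equal the sweeping (Theorem \ref{thm:crit}). We do not assume \eqref{eq:EF}, but obtain it from an approximation of minimal-fine open sets by naturally open sets (Proposition \ref{prop:choquet}).

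For every $n\ge3$ we construct a fine domain with $\oU=B$ (Theorem \ref{thm:full}). In this domain every polar set lies in the exceptional set of \eqref{eq:main} for some $u$ and some one-point set $A$ (Theorem \ref{thm:polar}). Thus for $n\ge3$ the class of exceptional sets cannot be reduced, and they cannot be chosen independently of $u$. Gardiner and Hansen \cite{GH}, answering a question of Fuglede, showed that for $n\ge3$ a minimal invariant function can take the value $+\infty$. Our example gives another proof of their result, and in it this happens at every point.

{\bf Notations}: As in \cite{EF1}, $U$ is a regular fine domain in a Green domain $\Omega\subset\RR^n$, with fine Green kernel $G_U$. We write $G_y=G_U(.,y)$, $K_Y=K(.,Y)$, $G\lambda=\int G_y\,d\lambda(y)$ and $K\mu=\int K_Y\,d\mu(Y)$. The specific order on $\cS$ is denoted by $\preccurlyeq$. For $E\subset\Omega$, $\widetilde E$ is the fine closure, $\partial_fE$ the fine boundary, and $b(E)$ the set of points at which $E$ is not thin. We abbreviate `quasieverywhere' to q.e.\ and `minimal-fine' to mf. Unqualified topological terms in $\oU$ refer to the natural topology. Results of \cite{EF1} and \cite{EF2} are numbered as in the arXiv versions.

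\section{Sweeping on subsets of $U$}\label{sec2}

We begin with the known facts that will be used. Functions in $\cS$ are finely continuous, so an inequality between them which holds q.e.\ holds everywhere.

\smallskip
(P1) {\it Sweeping} (\cite[Section 11]{F1}, \cite{F2}, \cite[Lemmas 2.3, 2.4]{EF1}). For $E\subset U$ and $y\in U$ let $\eps_y^E$ denote the restriction to $U$ of the swept measure of $\eps_y$ on $E\cup(\Omega\setminus U)$. It is carried by $b(E)$, and by $\partial_fV$ if $V=U\setminus E$ is finely open and contains $y$. We have
$$\Rh uE(y)=\int u\,d\eps_y^E,\qquad \Rh{G_x}E(y)=\Rh{G_y}E(x).$$
The function $\Rh uE$ equals $u$ on $U\cap b(E)$ and q.e.\ on $E$. It is countably subadditive in $E$, is unchanged if $E$ is replaced by $U\cap\widetilde E$, and is invariant on each finely open subset of $U\setminus E$. Moreover $R_u^E=\Rh uE$ on $U\setminus E$, because a polar set not containing $x$ consists of infinities of a positive superharmonic function which is finite at $x$.

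\smallskip
(P2) {\it Invariant functions} (\cite[Lemma 2.2, Theorem 2.6]{EF1}). If $h$ is invariant and $h\le u\in\cS$, then $h\preccurlyeq u$. In particular $h=0$ if $u$ is a fine potential. Finite invariant functions are finely harmonic. The regularized infimum of a lower directed family of invariant functions on a finely open set is invariant, and it equals the infimum wherever the infimum is finite. A function in $\cS$ is invariant if it is so on each member of a countable cover of $U$ by regular finely open sets.

\smallskip
(P3) {\it The natural topology} (\cite{F3}, \cite[Sections 2, 3]{EF1}, \cite[Lemma 2.1]{EF2}). The space $\cS\cup\{+\infty\}$ is compact and metrizable, and the limit of a convergent sequence $(s_j)$ is $\sup_k\widehat\inf_{j\ge k}s_j$. Hence monotone sequences converge to their regularized limits, the pointwise order is closed, and $K(x,.)$ is l.s.c.\ on $\oU$. The base is $B=\{\Phi=1\}$ for a continuous affine form $\Phi$. The function
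$$p(y)=\Phi(G_y)$$
is finite, strictly positive and finely continuous, and $K(x,y)=G_x(y)/p(y)$ for $x,y\in U$. The extreme points of $B$ form a $G_\delta$ set and are the $K_Y$ with $Y\in U\cup\Delta_1(U)$. Each $u\in\cS$ equals $K\mu$ for a finite measure $\mu$ on $U\cup\Delta_1(U)$, of mass $\Phi(u)$, which is carried by $\Delta_1(U)$ precisely when $u$ is invariant. The fine potentials are the functions $G\lambda$ with $\int p\,d\lambda<+\infty$, and $\Phi(G\lambda)=\int p\,d\lambda$. On $U$ the natural topology is coarser than the fine topology, and there are naturally compact sets $L_1\subset L_2\subset\dots\subset U$ whose fine interiors cover $U$.

\smallskip
(P4) {\it Minimal thinness} (\cite[Lemma 3.1, Definition 3.4, Proposition 3.5]{EF2}). A set $E\subset U$ is minimal-thin at $Z\in\Delta_1(U)$ if $\Rh{K_Z}E\ne K_Z$, or equivalently if $\Rh{K_Z}E$ is a fine potential. Finite unions of such sets are minimal-thin at $Z$, and so is $\{q\ge K_Z\}$ for any fine potential $q$. A set $W\subset\oU$ is mf-open if $W\cap U$ is finely open and $U\setminus W$ is minimal-thin at each point of $W\cap\Delta_1(U)$. Naturally open sets are mf-open.

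\smallskip
A change of base multiplies $K(x,Y)$ by a strictly positive continuous function of $Y$ and affects none of our theorems. We use this freedom as follows. The natural topology is the weak topology given by a family of finite increasing affine forms, the universally continuous $H$-integrals \cite[Chapter 4]{BBC}. Countably many of them separate the points of $\cS$. Add these with positive coefficients so small that the series converges uniformly on a compact base. Taking the sum as $\Phi$, we may assume that $\Phi$ is {\it strictly increasing}: if $u\le v$ and $u\ne v$ then $\Phi(u)<\Phi(v)$. In particular, $E$ is minimal-thin at $Z$ if and only if $\Phi(\Rh{K_Z}E)<1$.

\begin{lemma}\label{lem:p}
The function $p$ belongs to $\cS$. If $q=G\lambda$ is a fine potential and $E\subset U$, then $\Rh qE=G\lambda^E$ for a measure $\lambda^E$ carried by $U\cap b(E)$, and
\begin{equation}\label{eq:dual}
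\Rh qE(x)=\int\Rh{G_x}E\,d\lambda,\qquad\Phi(\Rh qE)=\int\Rh pE\,d\lambda .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda^E=\int\eps_y^E\,d\lambda(y)$. Fubini's theorem and the symmetry in (P1) give the first formula and $\Rh qE=G\lambda^E$. Hence $\Phi(\Rh qE)=\int p\,d\lambda^E$. For $\lambda=\eps_y$ this yields $\int p\,d\eps_y^E\le\Phi(G_y)=p(y)$. So the finely continuous function $p$ is finely superharmonic, and the second formula follows.
\end{proof}

Part (b) of the next lemma replaces the Harnack inequality in what follows. Part (c) is the fine version of a theorem of Na\"\i m \cite{Na}.

\begin{lemma}\label{lem:est}
Let $u\in\cS$, $E\subset U$, $x\in U$ and $0<t<+\infty$.

{\rm(a)} $\Rh uE$ is the limit of an increasing sequence of fine potentials $G\lambda_k$ with $\lambda_k$ carried by $U\cap b(E)$.

{\rm(b)} If $K(x,.)\le t$ on $E$, then $\Rh uE(x)\le t\,\Phi(u)$.

{\rm(c)} If $Z\in\Delta_1(U)$ and $K(x,Z)<t$, then $\{y\in U:K(x,y)\ge t\}$ is minimal-thin at $Z$.
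\end{lemma}

\begin{proof}
For (a), apply Lemma \ref{lem:p} to $u\wedge kq$, where $q>0$ is a fine potential. In (b) the inequality $G_x\le tp$ extends to $U\cap b(E)$ by fine continuity, so $G\lambda_k(x)\le t\int p\,d\lambda_k\le t\,\Phi(u)$. If the set in (c) were not minimal-thin, (a) would give $G\lambda_k\nearrow K_Z$ with $G_x\ge tp$ $\lambda_k$-a.e. Then $K(x,Z)\ge\lim_kt\,\Phi(G\lambda_k)=t$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $V\subset U$ be finely open, $x\in U\setminus\widetilde V$ and $s\in\cS$. If $G_x\le s$ on $U\cap\partial_fV$, then $G_x\le\Rh s{U\setminus V}\le s$ on $V$.
\end{lemma}

\begin{proof}
Since $x\in b(U\setminus V)$, for $y\in V$ we have
$$G_x(y)=\Rh{G_y}{U\setminus V}(x)=\int G_x\,d\eps_y^{U\setminus V}\le\int s\,d\eps_y^{U\setminus V}.\qedhere$$
\end{proof}

When a point $x\in U$ has been fixed we write
$$U_t=\{y\in U:K(x,y)>t\}.$$

\begin{lemma}\label{lem:tail}
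If $E$ is minimal-thin at $Z\in\Delta_1(U)$, then $\Phi(\Rh{K_Z}{E\cap U_t})\to0$ as $t\to+\infty$.
\end{lemma}

\begin{proof}
Write $q=\Rh{K_Z}E=G\lambda$ and $c=\lambda(\{x\})$. The function $K_Z-cG_x$ is positive and finely superharmonic on $U\setminus\{x\}$, so it extends to a member of $\cS$ by \cite[Theorem 9.14]{F1}. Thus $cG_x\preccurlyeq K_Z$, and $c=0$ because $K_Z$ is invariant. Since $q=K_Z$ q.e.\ on $E$, \eqref{eq:dual} gives
$$\Phi(\Rh{K_Z}{E\cap U_t})\le\Phi(\Rh q{U_t})=\int\Rh p{U_t}\,d\lambda\le\int p\wedge(G_x/t)\,d\lambda .$$
The last integral tends to $0$ by dominated convergence.
\end{proof}

\section{Reduction on subsets of $\oU$}\label{sec3}

For $A\subset\oU$ let $\mathcal W(A)$, resp.\ ${}^1\mathcal W(A)$, be the family of naturally open, resp.\ mf-open, sets containing $A\cap\Delta(U)$. The reductions of \cite{EF2} are
$$R_u^A=\inf_{W\in\mathcal W(A)}R_u^{(A\cup W)\cap U},\qquad
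{}^1R_u^A=\inf_{W\in{}^1\mathcal W(A)}R_u^{(A\cup W)\cap U},$$
and $\Rh uA$, ${}^1\Rh uA$ are their finely l.s.c.\ regularizations. Clearly ${}^1R_u^A\le R_u^A\le u$, with equality on $A\cap U$. For $A\subset\Delta(U)$ the function $\Rh uA$ is invariant \cite[Proposition 2.7]{EF2}, and so it vanishes if $u$ is a fine potential.

Our first result is a boundary analogue of Choquet's theorem on the points of thinness of a set \cite{Ch}.

\begin{prop}\label{prop:choquet}
Let $W\subset\oU$ be mf-open, $u\in\cS$ and $\eps>0$. There is a naturally open set $O\supset W\cap\Delta(U)$ such that $\Phi(\Rh u{U\cap O\setminus W})<\eps$.
\end{prop}

\begin{proof}
For $F\subset U$ the affine form $s\mapsto\Phi(\Rh sF)$ is l.s.c.\ on $B$. Indeed, if $s_j\to s$, then $s$ is the increasing limit of the functions $\widehat\inf_{j\ge k}s_j$. By the barycenter formula for l.s.c.\ affine functions,
\begin{equation}\label{eq:bary}
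\Phi(\Rh{K\nu}F)=\int\Phi(\Rh{K_Y}F)\,d\nu(Y)
\end{equation}
for every finite measure $\nu$ on $\oU$.

Write $u=K\mu$ as in (P3) and put $E=U\setminus W$. The points of $\Delta_1(U)$ at which $E$ is not minimal-thin form a Borel set $M$ disjoint from $W$. Choose a compact set $C\subset M$ with $\mu(M\setminus C)<\eps/2$, and let $\nu$ be the restriction of $\mu$ to the complement of $M\setminus C$. Write $\oU\setminus C=\bigcup_{i\ge1}O_i$ with $O_i$ open and $\overline O_i\cap C=\varnothing$.

For $\nu$-a.e.\ $Y$ the function $\Rh{K_Y}{E\cap O_i}$ is a fine potential. This is clear for $Y\in U$. For $Y\in\Delta_1(U)\setminus M$ the set $E$ is minimal-thin at $Y$, and for $Y\in C$ so is $O_i\cap U$. For such $Y$ the functions $\Rh{K_Y}{E\cap O_i\setminus L_k}$ decrease with $k$. Their regularized limit is invariant on the fine interior of each $L_k$, which is regular. By (P2) it is invariant on $U$, and hence it is $0$. By \eqref{eq:bary} and dominated convergence there is $k_i$ with
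$$\Phi\bigl(\Rh{K\nu}{E\cap O_i\setminus L_{k_i}}\bigr)<2^{-i-1}\eps .$$
The open set $O=\bigcup_i(O_i\setminus L_{k_i})$ contains $\Delta(U)\setminus C\supset W\cap\Delta(U)$, and
$$\Phi(\Rh u{E\cap O})\le\Phi(\Rh{K\nu}{E\cap O})+\mu(M\setminus C)<\eps.\qedhere$$
\end{proof}

For $W\in{}^1\mathcal W(A)$ and $O$ as above we get
$$\Rh uA\le\Rh u{(A\cup W)\cap U}+\Rh u{U\cap O\setminus W}.$$
The last term tends naturally to $0$ with $\eps$. Varying $W$ we recover \eqref{eq:EF}.

In the next two lemmas ${}^*R$ stands for either $R$ or ${}^1R$, and `admissible' means belonging to $\mathcal W(\cdot)$ or ${}^1\mathcal W(\cdot)$ accordingly.

\begin{lemma}\label{lem:dich}
If $x\in U\setminus A$ and ${}^*R_u^A(x)<+\infty$, then ${}^*R_u^A(x)=\Rh uA(x)$. In particular, \eqref{eq:main} holds whenever $u(x)<+\infty$.
\end{lemma}

\begin{proof}
If $x\in b(A\cap U)$, both sides equal $u(x)$. Otherwise $x$ has a finely open neighborhood $V$ disjoint from $A$ and contained in some $L_k$. It suffices to use admissible sets $W$ disjoint from $L_k$. On $V$ the functions $R_u^{(A\cup W)\cap U}$ then equal their regularizations and form a lower directed family of invariant functions. The assertion follows from (P2) and \eqref{eq:EF}.
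\end{proof}

\begin{lemma}\label{lem:union}
Let $x\in U\setminus A$ and $A\cap\Delta(U)=\bigcup_{k\ge1}A_k$. If ${}^*R_u^{A_k}(x)<+\infty$ for every $k$, then ${}^*R_u^A(x)=\Rh uA(x)$.
\end{lemma}

\begin{proof}
We use a series as in \cite[Proposition 2.8]{EF2}. Put $h=\Rh uA$. We may assume that $h(x)<+\infty$. The functions $h_k=\Rh u{A_k}\le h$ are invariant. By Lemma \ref{lem:dich} there are admissible sets $W_k\supset A_k$ and functions $v_k\in\cS$ with $v_k\ge u$ on $W_k\cap U$ and $v_k(x)<h_k(x)+2^{-k}$. Since $h_k\le v_k$, we can write $v_k=h_k+w_k$ with $w_k\in\cS$.

The function $v=h+\sum_kw_k$ is finite at $x$, so it belongs to $\cS$, and it majorizes each $v_k$. Hence $v\ge u$ on $U\cap\bigcup_kW_k$, and
$${}^*R_u^A(x)\le R_u^{A\cap U}(x)+v(x)=\Rh u{A\cap U}(x)+v(x)\le2h(x)+1 .$$
Now apply Lemma \ref{lem:dich}.
\end{proof}

\begin{definition}\label{def:sigma}
For $x\in U$ let $\Sigma(x)$ be the set of points $Y\in\Delta(U)$ such that $K(x,.)$ is unbounded on $O\cap U$ for every natural neighborhood $O$ of $Y$. Let
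$$\Sigma_1(x)=\{Y\in\Delta_1(U):K(x,Y)=+\infty\}.$$
\end{definition}

Since $K(x,.)$ is l.s.c.\ and $U$ is dense, one may replace $O\cap U$ by $O$ in this definition, and $\Sigma_1(x)\subset\Sigma(x)$.

\begin{lemma}\label{lem:series}
Let $y_k\in U\setminus\{x\}$ converge naturally to $Y\in\Delta(U)$, and suppose that $\sum_k1/K(x,y_k)<+\infty$. Then $u=\sum_kG_{y_k}/G_x(y_k)$ is a fine potential and $R_u^{\{Y\}}(x)=+\infty$.
\end{lemma}

\begin{proof}
The first assertion holds because $\sum_kp(y_k)/G_x(y_k)<+\infty$. If $O$ is an open neighborhood of $Y$, then $\Rh{G_x}{O\cap U}(y_k)=G_x(y_k)$ for all large $k$. So $\Rh u{O\cap U}(x)=+\infty$ by \eqref{eq:dual}.
\end{proof}

\begin{theorem}\label{thm:crit}
Let $A\subset\oU$ and $x\in U\setminus A$.

{\rm(a)} If $A\cap\Sigma(x)=\varnothing$, then $R_u^A(x)=\Rh uA(x)$ for every $u\in\cS$.

{\rm(b)} If $A\cap\Sigma_1(x)=\varnothing$, then ${}^1R_u^A(x)=\Rh uA(x)$ for every $u\in\cS$.

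\noindent For $A\subset\Delta(U)$ both conditions are also necessary. If one of them fails, there is a fine potential $u$ for which the corresponding reduction is $+\infty$ at $x$, while $\Rh uA=0$.
\end{theorem}

\begin{proof}
For (a), let $W_k$ be the union of all open sets $O$ such that $K(x,.)\le k$ on $O\cap U$. For (b), let
$$W_k=\{Y\in\oU:K(x,Y)<k\}\cup(\Delta(U)\setminus\Delta_1(U)),$$
which is mf-open by Lemma \ref{lem:est} (c). In either case the sets $A_k=A\cap\Delta(U)\cap W_k$ cover $A\cap\Delta(U)$, and $x\notin W_k$. By Lemma \ref{lem:est} (b),
$${}^*R_u^{A_k}(x)\le\Rh u{W_k\cap U}(x)\le k\,\Phi(u).$$
Lemma \ref{lem:union} now gives (a) and (b).

Necessity in (a) follows from Lemma \ref{lem:series}. For necessity in (b), let $Z\in A\cap\Sigma_1(x)$. Each $U_t$ is the trace on $U$ of a natural neighborhood of $Z$, so it is not minimal-thin at $Z$. By Lemma \ref{lem:est} (a) there are fine potentials $q_j=G\lambda_j\le K_Z$ with $\Phi(q_j)>1-1/j$ and with $\lambda_j$ carried by $\{G_x\ge4^jp\}$. Put $u=\sum_j2^{-j}q_j$.

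Let $W$ be an mf-open set containing $Z$, and put $E=U\setminus W$ and $\theta=\Phi(\Rh{K_Z}E)<1$. Every point of $U$ lies in $b(W\cap U)$ or in $b(E)$. Hence
$$\Rh{G_x}{W\cap U}\ge4^j(p-\Rh pE)\quad\text{on }\{G_x\ge4^jp\}.$$
By \eqref{eq:dual},
$$\Rh u{W\cap U}(x)\ge\sum_j2^j\bigl(\Phi(q_j)-\Phi(\Rh{q_j}E)\bigr)\ge\sum_j2^j\Bigl(1-\frac1j-\theta\Bigr)=+\infty .$$
Thus ${}^1R_u^A(x)=+\infty$.
\end{proof}

\section{The natural and the minimal-fine reduction}\label{sec4}

Theorem \ref{thm:crit} separates the two reductions at $x$ if $\Sigma(x)\ne\Sigma_1(x)$. It leaves open the case $\Sigma(x)=\Sigma_1(x)\ne\varnothing$, in which both reductions differ from the sweeping. The next lemma deals with that case.

Fix a metric $d$ for $\oU$. For $Z\in\Delta_1(U)$ put
$$V_\rho=\{y\in U:d(y,Z)<\rho\},\qquad S_\rho=\{y\in U:d(y,Z)=\rho\}.$$
Then $V_\rho$ is finely open and $U\cap\partial_fV_\rho\subset S_\rho$.

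\begin{lemma}\label{lem:key}
Suppose that $\Sigma(x)\subset\Delta_1(U)$. Let $Z\in\Sigma(x)$, $0<\rho<d(x,Z)$ and $0<c<1$. There is a finely open set $W\subset U$, with $U\setminus W$ minimal-thin at $Z$, such that $(cG_x-\Rh{G_x}W)/p$ is not bounded above on $S_\rho$.
\end{lemma}

\begin{proof}
We first show that for some integer $m>1/\rho$
\begin{equation}\label{eq:small}
\Rh p{V_{1/m}}\le\frac c2\,p\quad\text{on }S_\rho\cap U_m .
\end{equation}
Otherwise, by \eqref{eq:dual}, there are points $y_m\in S_\rho\cap U_m$ such that the functions $s_m=\Rh{K_{y_m}}{V_{1/m}}$ satisfy $c/2<\Phi(s_m)\le1$. By Lemma \ref{lem:p}, $s_m=K\mu_m$ with $\mu_m$ carried by $\{d(.,Z)\le1/m\}$. Along a subsequence, $y_m\to Y$ and $s_m\to\gamma K_Z$, where $d(Y,Z)=\rho$ and $\gamma\ge c/2$. Since $s_m\le K_{y_m}$, we get $\gamma K_Z\le K_Y$, and so $\gamma K_Z\preccurlyeq K_Y$. As $Y\ne Z$, the function $K_Y$ is not extreme, that is, $Y\in\Delta(U)\setminus\Delta_1(U)$. But then $Y\in\Sigma(x)$, because $K(x,y_m)>m$. This contradicts the hypothesis and proves \eqref{eq:small}.

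By (P4), $q=\Rh{K_Z}{U\setminus V_\rho}$ is a fine potential, and the finely open set
$$W=V_{1/m}\cap\Bigl\{q<\frac c2K_Z\Bigr\}\cap\{G_x<K_Z\}$$
has a complement which is minimal-thin at $Z$. Suppose that, for some $t\ge m$,
\begin{equation}\label{eq:contra}
cG_x\le\Rh{G_x}W+tp\quad\text{on }S_\rho .
\end{equation}
Put $\beta=2t/c$, and let $\alpha>0$ be such that
\begin{equation}\label{eq:iter}
G_x\le\alpha K_Z+\beta p\quad\text{on }W .
\end{equation}
Then $\Rh{G_x}W\le\alpha K_Z+\beta\Rh pW$. By \eqref{eq:small} and \eqref{eq:contra},
$$G_x\le\frac\alpha cK_Z+\beta p$$
on $S_\rho\cap U_m$. This also holds on the rest of $S_\rho$, where $G_x\le mp\le\beta p$. Lemma \ref{lem:sep} gives
\begin{equation}\label{eq:inside}
G_x\le\frac\alpha c\,q+\beta p\quad\text{on }V_\rho .
\end{equation}
By the definition of $W$, it follows that \eqref{eq:iter} holds with $\alpha/2$ in place of $\alpha$.

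Now \eqref{eq:iter} is true for $\alpha=1$. So \eqref{eq:inside} holds for arbitrarily small $\alpha$. Hence $G_x\le\beta p$ q.e., and thus everywhere, on $V_\rho$. This contradicts $Z\in\Sigma(x)$.
\end{proof}

\begin{theorem}\label{thm:main}
For $x\in U$ the following are equivalent.

{\rm(i)} ${}^1R_u^A(x)=R_u^A(x)$ for all $u\in\cS$ and $A\subset\oU$.

{\rm(ii)} ${}^1R_u^A(x)=R_u^A(x)=\Rh uA(x)$ for all $u\in\cS$ and $A\subset\oU\setminus\{x\}$.

{\rm(iii)} $K(x,.)$ is bounded near each point of $\Delta(U)$, that is, $\Sigma(x)=\varnothing$.

\noindent If they fail, there are a point $Z\in\Sigma(x)$ and a fine potential $u$ such that
$${}^1R_u^{\{Z\}}(x)=0,\qquad R_u^{\{Z\}}(x)=+\infty .$$
\end{theorem}

\begin{proof}
Theorem \ref{thm:crit} shows that (iii) implies (ii). Also (ii) implies (i), since both reductions equal $u(x)$ when $x\in A$. It remains to find $Z$ and $u$ when $\Sigma(x)\ne\varnothing$.

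If $\Sigma(x)$ contains a non-minimal point $Z$, then $\{Z\}$ is mf-open, so ${}^1R_u^{\{Z\}}=0$ for every $u$. Lemma \ref{lem:series} supplies the required potential.

Suppose therefore that $\Sigma(x)\subset\Delta_1(U)$, and take any $Z\in\Sigma(x)$. For $k\ge1$ let $W_k$ be the set given by Lemma \ref{lem:key} for $\rho=\rho_k=d(x,Z)/(k+1)$ and $c=2^{-k}$. By Lemma \ref{lem:tail} there are numbers $t_k>0$ with
$$\Phi\bigl(\Rh{K_Z}{U_{t_k}\setminus W_k}\bigr)<2^{-k-1}.$$
The set $E=\bigcup_k(U_{t_k}\setminus W_k)$ satisfies $\Phi(\Rh{K_Z}E)<1$, so it is minimal-thin at $Z$. With $W=U\setminus\widetilde E$, the set $W\cup\{Z\}$ is therefore mf-open. Since $G_x\le t_kp$ on $W\setminus W_k$, we have
$$\Rh{G_x}W\le\Rh{G_x}{W_k}+t_kp .$$
By the choice of $W_k$ there is $y_k\in S_{\rho_k}$ at which $2^{-k}G_x-\Rh{G_x}{W_k}\ge(t_k+1)p$. Consequently
$$p(y_k)+\Rh{G_x}W(y_k)\le2^{-k}G_x(y_k).$$
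By Lemma \ref{lem:series}, $u=\sum_kG_{y_k}/G_x(y_k)$ is a fine potential with $R_u^{\{Z\}}(x)=+\infty$. On the other hand, \eqref{eq:dual} gives $\Rh uW(x)\le1$. So ${}^1R_u^{\{Z\}}(x)$ is finite, and by Lemma \ref{lem:dich} it equals $\Rh u{\{Z\}}(x)=0$.
\end{proof}

In the plane we can use the classical fact that every fine neighborhood of a point contains arbitrarily small circles centered at that point \cite[Section 7.3]{AG}.

\begin{theorem}\label{thm:plane}
If $n=2$, then for all $u\in\cS$ and $A\subset\oU$
$${}^1R_u^A=R_u^A\quad\text{everywhere on }U,$$
and this function equals $\Rh uA$ on $U\setminus A$. For $n\ge3$ the same equalities hold at the Euclidean interior points of $U$.
\end{theorem}

\begin{proof}
Let $x\in U$, with $x$ an interior point if $n\ge3$. Each of the sets
$$\{p>p(x)/2\},\qquad\{G_z<ap\}\quad(z\in U\setminus\{x\},\ a>K(z,x))$$
contains the boundaries of arbitrarily small open balls $D$ centered at $x$. For $n=2$ this is because they are fine neighborhoods of $x$. At an interior point they are Euclidean neighborhoods of $x$, since near $x$ the function $p$ is superharmonic and $G_z$ is harmonic \cite[Theorem 9.8]{F1}.

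If $\partial D\subset\{p>p(x)/2\}$, then $G_x\le Mp$ on $\partial D$ for some constant $M$, because $G_x\le G_\Omega(.,x)$. By Lemma \ref{lem:sep} the same inequality holds on $U\setminus\overline D$. Thus $K(x,.)$ is bounded on $U$ outside each Euclidean neighborhood of $x$.

If $\partial D\subset\{G_z<ap\}$ and $z\notin\overline D$, Lemma \ref{lem:sep} gives $K(z,.)\le a$ on $U\cap D$. Thus $\limsup K(z,y)\le K(z,x)$ as $y\in U$ tends to $x$ in the Euclidean topology.

Now let $y_j\in U$ converge naturally to $Y\in\oU$, with $K(x,y_j)\to+\infty$. By the first observation, $|y_j-x|\to0$. By the second, and by lower semicontinuity, $K(z,Y)\le K(z,x)$ for all $z\ne x$. So $K_Y\le K_x$, and $Y=x$ because $\Phi$ is strictly increasing. Hence $\Sigma(x)=\varnothing$, and Theorem \ref{thm:main} applies.
\end{proof}

\section{A fine domain with maximal Martin boundary}\label{sec5}

In this section $\Omega=\RR^n$, $n\ge3$, and $N_y=|.-y|^{2-n}$. For $F\subset\RR^n$ we write $v^F$ for the sweeping on $F$, relative to $\RR^n$, of a positive superharmonic function $v$. We put
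$$g_{F,y}=N_y-N_y^F\quad\text{on }\RR^n\setminus\{y\}.$$
If $F$ is compact and $y\notin F$, this is the Green function of $\RR^n\setminus F$ with pole $y$, and it vanishes q.e.\ on $F$. For compact $F$ we also have $1^F\le\capa(F)\dist(.,F)^{2-n}$. We give the Lebesgue measurable functions, modulo null sets, the separable metric
$$\varrho(f,g)=\int(|f-g|\wedge1)\,e^{-|z|^2}dz .$$

The construction rests on the following lemma. A closed chamber of small capacity with two openings makes a single Green function resemble a sum of two.

\begin{lemma}\label{lem:chamber}
Let $F$ be compact and $M\subset\RR^n\setminus F$ finite. Let $a_1,a_2$ lie in one component of $\RR^n\setminus F$, and let $\alpha_1,\alpha_2,\eps>0$. There are a compact set $F'\supset F$ disjoint from $M$, a point $y\notin F'$ and a number $c>0$ such that
$$\varrho(cg_{F',y},\,\alpha_1g_{F,a_1}+\alpha_2g_{F,a_2})<\eps,\qquad\varrho(g_{F',z},g_{F,z})<\eps\quad(z\in M).$$
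\end{lemma}

\begin{proof}
Since $g_{F,a}$ depends continuously on $a\notin F$, we may assume that $a_1,a_2$ are distinct and not in $M$. Join them by a simple polygonal arc $\Gamma$ which avoids $F\cup M$. As $n\ge3$, the arc is polar.

Let $r>0$ be small. In particular, $\Gamma$ is to meet the ball of radius $3r$ about $a_i$ in a single radius. Let $D_i$ be the open ball of radius $r$ about $a_i$. Let $\xi_i\in\partial D_i$ be antipodal to the point $\Gamma\cap\partial D_i$, and let $C_i\subset\partial D_i$ be the open hemisphere with pole $\xi_i$. Let $T$ be the closed $\delta$-neighborhood of $\Gamma\setminus(D_1\cup D_2)$, where $0<\delta<r/4$ is so small that $\capa(T)<r^{n-1}$. Put
$$Q=\overline D_1\cup\overline D_2\cup T,\qquad F'=F\cup\bigl(\partial Q\setminus(C_1\cup C_2)\bigr).$$
For small $r$ the set $Q$ misses $F\cup M$, the distance from $C_i$ to $T\cup\overline D_{3-i}$ is at least $r$, and $F'$ is compact. Also $\capa(Q)\to0$ as $r\to0$. Below, $C$ denotes constants independent of $r$. For $z\in M$ we have $0\le g_{F,z}-g_{F',z}\le N_z^Q\le C\,1^Q$, which tends to $0$ off $\Gamma$. This gives the second assertion.

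{\it Choice of $y$ and $c$.} Let $\sigma$ denote surface measure and $\sigma_n$ the area of the unit sphere. The functions
$$m_i(y)=\frac1{\sigma_nr}\int_{C_i}g_{F',y}\,d\sigma$$
are continuous on $\RR^n\setminus F'$. The open ball of radius $r$ about $\xi_i$ misses $F'$, so $g_{F',\xi_i}\ge N_{\xi_i}-r^{2-n}$ there. By scaling, $m_i(\xi_i)$ is bounded below by a positive constant depending only on $n$. On the other hand $m_{3-i}(\xi_i)\le Cr^{n-2}$.

Hence, for small $r$, the function $m_1/\alpha_1-m_2/\alpha_2$ changes sign along the arc $[\xi_1,a_1]\cup\Gamma\cup[a_2,\xi_2]$. This arc misses $F'$, so $m_1,m_2>0$ on it. Apart from its endpoints it lies in the interior of $Q$. We can thus choose $y$ interior to $Q$ and $c>0$ such that $cm_i(y)=\alpha_i$ for $i=1,2$. Put $g=cg_{F',y}$.

{\it Estimate of $g$.} Consider the exterior Poisson integrals
$$h_i(z)=\frac1{\sigma_nr}\int_{C_i}\frac{|z-a_i|^2-r^2}{|z-\xi|^n}\,g(\xi)\,d\sigma(\xi),\qquad z\notin\overline D_i .$$
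Since $cm_i(y)=\alpha_i$, we have $h_i\to\alpha_iN_{a_i}$ as $r\to0$, uniformly outside each neighborhood of $a_i$. Where $\dist(z,C_i)\ge r$ we have $|z-a_i|\le2|z-\xi|$ for $\xi\in C_i$, and so $h_i\le2^n\alpha_iN_{a_i}\le Cr^{2-n}$.

Let $\psi$ solve the generalized Dirichlet problem in $\RR^n\setminus F$ with data $h_1+h_2$ on $\partial F$ and $0$ at infinity. Then $0\le\psi\le C$, and $\psi\to\alpha_1N_{a_1}^F+\alpha_2N_{a_2}^F$ off $F$. The function
$$w=g-h_1-h_2+\psi$$
is bounded and harmonic on $\RR^n\setminus(F\cup Q)$. It tends to $0$ at infinity and q.e.\ on $\partial F$. At quasi-every point of $\partial Q\cap\partial D_i$ the difference $g-h_i$ tends to $0$, so $\limsup|w|\le C$ there. The remaining points of $\partial Q$ lie in $T$. At quasi-every one of them $g$ tends to $0$, so $\limsup|w|\le Cr^{2-n}$. By the maximum principle,
$$|w|\le C\,(1^Q+r^{2-n}1^T).$$
The right side tends to $0$ off $\Gamma$ as $r\to0$. Thus $g\to\alpha_1g_{F,a_1}+\alpha_2g_{F,a_2}$ off $F\cup\Gamma$. Both functions vanish a.e.\ on $F$, and the first assertion follows.
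\end{proof}

\begin{theorem}\label{thm:full}
For every $n\ge3$ there is a regular fine domain $U\subset\RR^n$ such that $\oU=B$.
\end{theorem}

\begin{proof}
Fix a countable $\varrho$-dense set of functions. Let $(f_k,\eps_k)_{k\ge1}$ list every pair $(f,1/m)$, with $f$ in this set and $m$ a positive integer, infinitely often. Put
$$f_0=N_0,\quad\eps_0=\varrho(N_0,0)/2,\quad F_0=\varnothing,\quad y_0=0,\quad c_0=1,$$
and call the index $0$ active. We construct increasing compact sets $F_k$, and points $y_i$ and numbers $c_i>0$ for certain active indices $i$, such that
\begin{equation}\label{eq:ind}
y_i\notin F_k\quad\text{and}\quad\varrho(c_ig_{F_k,y_i},f_i)<\eps_i\qquad\text{for all active }i\le k .
\end{equation}

Call $k\ge1$ active if there are $a_1,a_2$ in one component of $\RR^n\setminus F_{k-1}$, and $\alpha_1,\alpha_2>0$, with
$$\varrho(\alpha_1g_{F_{k-1},a_1}+\alpha_2g_{F_{k-1},a_2},\,f_k)<\eps_k .$$
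In that case apply Lemma \ref{lem:chamber} to $F_{k-1}$, with $M$ the set of points $y_i$ already chosen. For $\eps$ small enough it gives $F_k,y_k,c_k$ satisfying \eqref{eq:ind}, since only finitely many strict inequalities are involved. If $k$ is not active, put $F_k=F_{k-1}$.

Let $F=\bigcup_kF_k$. For every $y$ the functions $g_{F_k,y}$ decrease to $g_{F,y}$. Hence
\begin{equation}\label{eq:lim}
\varrho(c_ig_{F,y_i},f_i)\le\eps_i\qquad\text{for all active }i .
\end{equation}
For $i=0$ this shows that $g_{F,0}\ne0$, so $0\notin b(F)$. Let $U$ be the fine component of $\RR^n\setminus b(F)$ which contains $0$. It is a regular fine domain. For $y\in U$ the function $g_{F,y}$ equals $G_y$ on $U$ and $0$ elsewhere, while for $y\notin U$ it vanishes on $U$ (\cite[Section 12]{F1}, \cite{F2}). The set $U\cap F$ is polar. So $U\setminus F$ is dense in $\oU$ and is finely connected \cite[Theorem 12.2]{F1}. In particular it lies in one component of each $\RR^n\setminus F_k$.

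Let $a_1,a_2\in U\setminus F$ and $0<\theta<1$. Extend $s=\theta K_{a_1}+(1-\theta)K_{a_2}$ by $0$ outside $U$. Then $s=\alpha_1g_{F,a_1}+\alpha_2g_{F,a_2}$ with $\alpha_1,\alpha_2>0$. Given $m$, choose $f$ in the dense set with $\varrho(f,s)<1/m$. All large $k$ with $(f_k,\eps_k)=(f,1/m)$ are active, and for these \eqref{eq:lim} gives $\varrho(c_kg_{F,y_k},s)<2/m$.

Thus some sequence of functions $c_kg_{F,y_k}$ converges a.e.\ to $s$. Nonvoid finely open sets have positive Lebesgue measure and $s>0$ on $U$, so $y_k\in U$ from a certain step on. By (P3) every natural cluster point of the sequence $(c_kG_{y_k})$ equals $s$ a.e.\ on $U$, and hence everywhere. So $c_kG_{y_k}\to s$ naturally. Since $\Phi(s)=1$, also $K_{y_k}\to s$, and $s\in\oU$.

It follows that the compact set $\oU$ is convex. It contains the extreme points of $B$, so $\oU=B$ by the Krein-Milman theorem.
\end{proof}

For this domain the extreme points are dense in $B$, as in Poulsen's simplex \cite{Po}. The next corollary contains the result of Gardiner and Hansen \cite{GH} mentioned in the introduction.

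\begin{cor}\label{cor:baire}
Suppose that $\oU=B$. Then, for every $x\in U$, we have $\Sigma(x)=\Delta(U)$, and $\Sigma_1(x)$ is a dense $G_\delta$ subset of $\oU$.
\end{cor}

\begin{proof}
The $G_\delta$ set $\{K(x,.)=+\infty\}$ contains $(1-\eta)s+\eta K_x$ for all $s\in B$ and $0<\eta<1$. So it is dense, and $\Sigma(x)=\Delta(U)$. The extreme points also form a dense $G_\delta$ set. The intersection of these two sets is $\Sigma_1(x)\cup\{x\}$, and $B$ has no isolated points. Baire's theorem completes the proof.
\end{proof}

\begin{theorem}\label{thm:polar}
Suppose that $\oU=B$. For every polar set $P\subset U$ and every $Y\in\Delta(U)$ there is a fine potential $u$ such that
$$R_u^{\{Y\}}=+\infty\quad\text{on }P .$$
On the other hand, ${}^1R_u^{\{Y\}}=0$ on all of $U$ if $Y\notin\Delta_1(U)$, and ${}^1R_u^{\{Y\}}=0$ on $\{K_Y<+\infty\}$ if $Y\in\Delta_1(U)$.
\end{theorem}

\begin{proof}
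The last sentence follows from Theorem \ref{thm:crit} (b). To construct $u$, let $O$ be an open neighborhood of $Y$. By compactness there is $0<\eta<1$ with $(1-\eta)K_Y+\eta B\subset O$. We claim that every bounded fine potential $q\ne0$ has a majorant
\begin{equation}\label{eq:maj}
v=\sum_i\gamma_iK_{z_i},\qquad z_i\in O\cap U,\quad\gamma_i\ge0,\quad\sum_i\gamma_i\le4\Phi(q)/\eta .
\end{equation}

Put $\gamma=2\Phi(q)/\eta$. Choose $y_j\in O\cap U$ such that
$$K_{y_j}\to(1-\eta)K_Y+\eta q/\Phi(q).$$
The functions $s_k=\gamma\,\widehat\inf_{j\ge k}K_{y_j}$ increase to a limit $\ge2q>q$. So the relatively finely closed sets $E_k=\{s_k\le q\}$ decrease to $\varnothing$. By (P1) and (P2) the regularized limit of $\Rh q{E_k}$ is finely harmonic on each $U\setminus E_k$, and hence on $U$. Being $\le q$, it is $0$. For large $k$ the bounded fine potential $q'=\Rh q{E_k}\le q$ therefore satisfies
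$$\Phi(q')\le\Phi(q)/2,\qquad q\le s_k+q'\le\gamma K_{y_k}+q' .$$
Repeat this step with $q'$, and so on, stopping if a remainder vanishes. The remainders decrease to $0$ q.e. We obtain a function $v$ as in \eqref{eq:maj} with $q\le v$ q.e., and hence everywhere. This proves the claim.

Fix a bounded fine potential $q_0>0$ and a function $w\in\cS$ with $w=+\infty$ on $P$. For $t>0$ the bounded fine potential $q_0\wedge(w/t)$ equals $q_0$ on $P$, and its $\Phi$-value is at most $\Phi(w)/t$. Let $(O_k)$ be a decreasing base of open neighborhoods of $Y$. Apply the claim to $O_k$ and $q_0\wedge(w/t)$ with $t$ large. We get a function $v_k$ of the form \eqref{eq:maj}, with poles in $O_k\cap U$, such that $v_k\ge q_0$ on $P$ and $\Phi(v_k)\le2^{-k}$.

The sum $u=\sum_kv_k$ is a fine potential. By the symmetry in (P1), $\Rh{v_k}{O_l\cap U}=v_k$ for $k\ge l$. Hence, for every $l$,
$$\Rh u{O_l\cap U}\ge\sum_{k\ge l}v_k=+\infty\quad\text{on }P .\qedhere$$
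\end{proof}

\begin{remark}
When $\oU=B$, non-minimal points $Y$ exist, for instance $(K_a+K_{a'})/2$ with $a\ne a'$ in $U$. So every polar set occurs inside an exceptional set of \eqref{eq:main}. The failure of \eqref{eq:main} is not confined to non-minimal points. The constant $1$ is represented by a measure on $\Delta_1(U)$, so for each $x$ there is $Y\in\Delta_1(U)$ with $K(x,Y)<+\infty$. By Theorem \ref{thm:polar}, \eqref{eq:main} then fails at $x$ for $A=\{Y\}$ and a suitable $u$.
\end{remark}

\end{document}
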